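\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lat}{\mathfrak{L}}
\newcommand{\Hi}{\mathcal{H}_J}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the large-spin central limit theorem]{A short proof of the
large-spin central limit theorem for quantum spins}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive from one scalar inequality the theorem of Michoel and Nachtergaele that products
of spin fluctuations in a coherent state converge, for large spin, to products of boson
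fields. The error bound is improved, and the sense in which resolvents converge is made
precise.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A quantum spin of large magnitude $J$, measured in units of $J$, behaves like a classical
unit vector. Lieb \cite{lieb} made this precise for free energies with the help of
coherent states. In probabilistic terms the classical limit is a law of large numbers, and
it comes with a central limit theorem. In a coherent state the spin deviates from its mean
by an amount of order $J^{1/2}$, and on this scale the two components orthogonal to the
mean become the position and momentum of an oscillator.

Non-commutative central limit theorems are usually statements about expectation values,
such as moments \cite{giri} or characteristic functions \cite{goderis}. For large spins
one can say more, because the spin wave representation of Holstein and Primakoff
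\cite{holstein} and Dyson \cite{dyson} accommodates all values of $J$ in a single Fock
space. Michoel and Nachtergaele \cite[Theorem 4.4]{michoel} used it to show that every
product of fluctuation operators converges to the corresponding product of boson fields,
with an explicit error of order $J^{-1/2}$ on vectors with finitely many particles. This
is the main theorem of their paper, and our purpose is to give a simpler proof of it.

The proof in \cite{michoel} rests on three operator inequalities: one for the boson field,
one for the fluctuation operator, and one for their difference (Lemmas 4.2, 4.3 and 4.5
there). They are applied repeatedly to the terms of a telescopic sum. We need neither the
three inequalities nor the telescopic sum. We expand the product into words in the
raising, lowering and diagonal spin operators. A word sends each basis vector to a
multiple of a single basis vector, and $J$ enters this multiple only through the square
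root of a product of numbers in $[0,1]$, each within $O(1/J)$ of its limit. The theorem
then reduces to the fact that
\begin{equation}\label{eq:scalar}
  \Bigl|\prod_j q_j^{1/2}-\prod_j r_j^{1/2}\Bigr|^2
  \leq \Bigl|\prod_j q_j-\prod_j r_j\Bigr|
  \leq \sum_j |q_j-r_j| \qquad \bigl(q_j,r_j\in[0,1]\bigr).
\end{equation}
The first inequality is $|\alpha-\beta|^2\leq|\alpha^2-\beta^2|$ for $\alpha,\beta\geq0$.
The second holds because the partial derivatives of the product are bounded by $1$ on the
unit cube.

Computing directly with spin matrices is an old idea in this subject. Meyer \cite{meyer}
used it to simplify the quantum De Moivre--Laplace theorem of Accardi and Bach; see
\cite{accardi}, where the method is also credited to Parthasarathy and is developed
further. Splitting an operator into raising, lowering and diagonal parts and passing to
the limit word by word is known as the method of quantum decomposition \cite{hora}. What
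we add is a normalization in which the same scalar estimate applies to all words,
including those that contain the diagonal part. This turns the word expansion into a
quantitative statement on an arbitrary lattice, with a smaller constant than the one in
\cite{michoel}.

Section \ref{sec:setup} fixes the notation, and Section \ref{sec:spin-wave} records the
standard matrix elements in the form we need. The theorem is stated and proved in Section
\ref{sec:convergence}, and Section \ref{sec:applications} contains the consequences for
moments and characteristic functions.

One point in the formulation needs care. In \cite{michoel} the convergence is described as
a strong resolvent limit, and the error bound is given as its precise form. We prove the
error bound for all products. We prove strong resolvent convergence whenever the spin
products are selfadjoint and the limit is essentially selfadjoint, which are the
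hypotheses of the criterion \cite[Theorem VIII.25(a)]{reed} invoked in \cite{michoel}.
Without such a proviso the statement about resolvents is false, as we show by an example
with three factors. The example is worked out in Appendix \ref{sec:appendix}, which plays
no part in the proof of the theorem.

\section{Mathematical setup}
\label{sec:setup}

Let $\Lat$ be a finite or countable set and let $J\in\{\frac12,1,\frac32,\dots\}$. Each
site $x\in\Lat$ carries spin-$J$ matrices $S_x=(S^1_x,S^2_x,S^3_x)$ acting on $\C^{2J+1}$.
Fix arbitrary unit vectors $u_x\in\R^3$. The coherent vector $\Omega_x$ is the normalized
eigenvector of $u_x\cdot S_x$ with eigenvalue $J$. We write $\Hi$ for the tensor product
of the spaces $\C^{2J+1}$ with reference vector $\Omega=\otimes_x\Omega_x$, and
$\omega=\langle\Omega,\,\cdot\,\Omega\rangle$ for the coherent product state.

Let $\ell^1_3(\Lat)$ be the space of families $v=(v_x)_{x\in\Lat}$ in $\R^3$ with
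$|v|_1=\sum_x|v_x|<\infty$. The fluctuation operator associated with $v$ is
\begin{equation*}
  F_J(v)=\sqrt{\frac2J}\,\sum_{x\in\Lat}\bigl(v_x\cdot S_x-J\,v_x\cdot u_x\bigr).
\end{equation*}
The series converges in norm, so $F_J(v)$ is bounded and selfadjoint.

Choose positively oriented orthonormal frames $(f^1_x,f^2_x,f^3_x)$ with $f^3_x=u_x$, and
put
\begin{equation*}
  \tilde S^i_x=f^i_x\cdot S_x,\quad
  \tilde S^\pm_x=\tilde S^1_x\pm i\tilde S^2_x,\quad
  \tilde v^i_x=f^i_x\cdot v_x,\quad
  \tilde v^\pm_x=\tilde v^1_x\pm i\tilde v^2_x.
\end{equation*}
In these coordinates
\begin{equation}\label{eq:FJ}
  F_J(v)=\frac1{\sqrt{2J}}\sum_{x\in\Lat}
  \bigl[\tilde v^+_x\tilde S^-_x+\tilde v^-_x\tilde S^+_x
  -2\tilde v^3_x(J-\tilde S^3_x)\bigr].
\end{equation}

The boson Fock space $\Fock$ over $\ell^2(\Lat)$ has an orthonormal basis $(\phi_m)$
indexed by the configurations $m\colon\Lat\to\{0,1,2,\dots\}$ with
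$|m|=\sum_xm_x<\infty$. If $e_x$ denotes one particle at $x$, the creation and
annihilation operators act by
\begin{equation*}
  a^*_x\phi_m=\sqrt{m_x+1}\,\phi_{m+e_x},\qquad a_x\phi_m=\sqrt{m_x}\,\phi_{m-e_x},
\end{equation*}
where a vector whose index has a negative entry is zero. Let $\D_n$ be the closed span of
the $\phi_m$ with $|m|\leq n$, and let $\D=\bigcup_n\D_n$. Our $\D_n$ contains the space
so denoted in \cite{michoel}. The boson field is defined on $\D$ by
\begin{equation}\label{eq:F}
  F(\tilde v)=\sum_{x\in\Lat}\bigl[\tilde v^+_xa^*_x+\tilde v^-_xa_x\bigr],
\end{equation}
and the Fock state is $\tilde\omega=\langle\phi_0,\,\cdot\,\phi_0\rangle$.

\section{The spin wave formalism in the occupation number basis}
\label{sec:spin-wave}

The $\tilde S^i_x$ are again spin-$J$ matrices, and $\Omega_x$ is their highest weight
vector. Hence $\Hi$ has the usual orthonormal weight basis $(\phi_m)$, indexed by the
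configurations with $m_x\leq2J$ for all $x$, in which $\phi_0=\Omega$ and
\begin{align*}
  \tilde S^-_x\phi_m&=\sqrt{(m_x+1)(2J-m_x)}\;\phi_{m+e_x},\\
  \tilde S^+_x\phi_m&=\sqrt{m_x(2J-m_x+1)}\;\phi_{m-e_x},\\
  (J-\tilde S^3_x)\phi_m&=m_x\,\phi_m.
\end{align*}
As the notation suggests, we identify these vectors with the basis vectors of $\Fock$ that
have the same index. Operators on $\Hi$ are extended by zero to its orthogonal complement.
This is the identification used in \cite{michoel}.

We treat the bosons as the case $J=\infty$ and write $F_\infty(v)=F(\tilde v)$. For
$x\in\Lat$ and $s\in\{+1,-1,0\}$, the following table defines operators $T^J_{x,s}$, which
we call \emph{letters}, coefficients $c_{x,s}(v)$, and two numbers $b$ and $q^J$ that
depend on $s$ and $m_x$.
\begin{equation*}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c}
  s & T^J_{x,s}\ \ (J<\infty) & T^\infty_{x,s} & c_{x,s}(v) & b & q^J\\ \hline
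  +1 & \tilde S^-_x/\sqrt{2J} & a^*_x & \tilde v^+_x & m_x+1 & 1-\frac{m_x}{2J}\\
  -1 & \tilde S^+_x/\sqrt{2J} & a_x & \tilde v^-_x & m_x & 1-\frac{m_x-1}{2J}\\
  0 & (J-\tilde S^3_x)/\sqrt{2J} & 0 & -2\tilde v^3_x & m_x & \frac{m_x}{2J}
\end{array}
\end{equation*}
With $1/\infty=0$ and $\mathcal{H}_\infty=\Fock$, all the matrix elements above are
contained in the formula
\begin{equation}\label{eq:letter}
  T^J_{x,s}\,\phi_m=\sqrt{b\,q^J}\;\phi_{m+se_x}\qquad(\phi_m\in\Hi,\ J\leq\infty).
\end{equation}
Eqs.~\eqref{eq:FJ} and \eqref{eq:F} become
\begin{equation}\label{eq:expansion}
  F_J(v)=\sum_{x,s}c_{x,s}(v)\,T^J_{x,s},\qquad
  \sum_{x,s}|c_{x,s}(v)|\leq\sqrt8\,|v|_1,
\end{equation}
where the bound follows from $|\tilde v^\pm_x|^2+|\tilde v^3_x|^2=|v_x|^2$. A letter sends
distinct basis vectors to orthogonal vectors, so it maps $\D_n$ into $\D_{n+1}$ with norm
at most $\sqrt{n+1}$. The series in \eqref{eq:expansion} therefore converges absolutely on
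each $\D_n$, and products of such series may be multiplied out.

\section{Convergence of products of fluctuation operators}
\label{sec:convergence}

For $k\geq1$ and $v_1,\dots,v_k\in\ell^1_3(\Lat)$ we write
\begin{equation*}
  A_J=F_J(v_1)\cdots F_J(v_k),\qquad A=F(\tilde v_1)\cdots F(\tilde v_k),
\end{equation*}
where $A$ has domain $\D$. The following is Theorem 4.4 of \cite{michoel}, whose constant
is the right-hand side of \eqref{eq:constant}.

\begin{theorem}\label{thm:main}
  For all $n\geq0$, $\psi\in\D_n$ and $2J\geq n+k$,
  \begin{equation}\label{eq:main}
    \bigl\|(A-A_J)\psi\bigr\|\leq\frac{C_{n,k}}{(2J)^{1/2}}
    \Bigl[\prod_{j=1}^k|v_j|_1\Bigr]\Bigl[\frac{(n+k)!}{n!}\Bigr]^{1/2}\|\psi\|,
  \end{equation}
  where
  \begin{equation}\label{eq:constant}
    C_{n,k}=8^{k/2}\Bigl[kn+\binom k2\Bigr]^{1/2}
    \leq\sum_{i=1}^k2^{k+i}(n+k-i)^{1/2}.
  \end{equation}
  In particular $A_J\psi\to A\psi$ as $J\to\infty$, for every $\psi\in\D$. If the $A_J$
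  are selfadjoint and $A$ is essentially selfadjoint, then $A_J$ converges to the closure
  $\bar A$ in the strong resolvent sense.
\end{theorem}

\begin{proof}
  By \eqref{eq:expansion}, $A-A_J$ is a linear combination of differences $W_\infty-W_J$
  of words
  \begin{equation*}
    W_J=T^J_{x_1,s_1}\cdots T^J_{x_k,s_k},
  \end{equation*}
  and the moduli of the coefficients add up to at most $8^{k/2}\prod_j|v_j|_1$.

  Apply such a word to $\phi_m$, where $|m|\leq n$. The configuration on which the $j$th
  letter acts does not depend on $J$ and has at most $n+k-j$ particles. If some letter
  removes a particle from an empty site, then $W_J\phi_m=W_\infty\phi_m=0$. Otherwise
  \eqref{eq:letter} gives
  \begin{equation*}
    (W_\infty-W_J)\phi_m=\sqrt{b_1\cdots b_k}\,
    \Bigl(\sqrt{q^\infty_1\cdots q^\infty_k}-\sqrt{q^J_1\cdots q^J_k}\,\Bigr)\phi_{m+d},
  \end{equation*}
  where $d=\sum_js_je_{x_j}$, and we read from the table that
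  \begin{equation*}
    b_j\leq n+k-j+1,\qquad q^J_j,\,q^\infty_j\in[0,1],\qquad
    |q^\infty_j-q^J_j|\leq\frac{n+k-j}{2J}.
  \end{equation*}
  By \eqref{eq:scalar}, the inequality
  \begin{equation}\label{eq:word}
    \bigl\|(W_\infty-W_J)\psi\bigr\|^2\leq
    \frac{(n+k)!}{n!}\cdot\frac{kn+\binom k2}{2J}\,\|\psi\|^2
  \end{equation}
  thus holds for $\psi=\phi_m$. It extends to all $\psi\in\D_n$ because the vectors
  $\phi_{m+d}$ are orthogonal for distinct $m$. Summing over the words gives
  \eqref{eq:main}.

  To compare the constants, note that $2^k\binom k2\leq(2^k-2)^2$. This is an equality for
  $k\leq2$, and follows from $\binom k2\leq2^k-1-k\leq2^k-4$ for $k\geq3$. Since also
  $k\leq2^k$,
  \begin{equation*}
    2^{-k}C_{n,k}\leq2^kn^{1/2}+(2^k-2)=2^kn^{1/2}+\sum_{i=1}^{k-1}2^i
    \leq\sum_{i=1}^k2^i(n+k-i)^{1/2}.
  \end{equation*}

  The last assertion follows in the standard way. For non-real $z$ and $\psi\in\D$,
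  \begin{equation}\label{eq:resolvent}
    \bigl[(A_J-z)^{-1}-(\bar A-z)^{-1}\bigr](A-z)\psi
    =(A_J-z)^{-1}(A-A_J)\psi\longrightarrow0.
  \end{equation}
  This suffices, since the resolvents are uniformly bounded and $(A-z)\D$ is dense.
\end{proof}

\begin{remark}\label{rem:all-J}
  The bound \eqref{eq:main} holds for every $J$. Indeed, if $2J\leq n+k-1$, then the
  second fraction in \eqref{eq:word} is at least $1$. In that case \eqref{eq:word} is
  immediate, because $W_J\phi_m$ and $W_\infty\phi_m$ are multiples of $\phi_{m+d}$ by
  numbers between $0$ and $[(n+k)!/n!]^{1/2}$.
\end{remark}

The next proposition shows how far the hypotheses in the last sentence of the theorem are
needed. It is proved in Appendix \ref{sec:appendix}.

\begin{proposition}[Resolvents]\label{pro:resolvents}
  \leavevmode
  \begin{enumerate}
  \item[(i)] If $k\leq2$, then $(A_J-z)^{-1}\to(\bar A-z)^{-1}$ strongly whenever
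    $|\im z|$ is sufficiently large, with no further hypothesis.
  \item[(ii)] Let $\Lat$ be a single site and let $A_J=F_J(f^1)F_J(f^2)F_J(f^1)$. These
    operators are selfadjoint, but there is no sequence of integers $J\to\infty$ along
    which they converge in the strong resolvent sense to a selfadjoint operator on
    $\Fock$.
  \end{enumerate}
\end{proposition}

\section{Applications}
\label{sec:applications}

\subsection{Moments}

Taking $n=0$ in Theorem \ref{thm:main} and Remark \ref{rem:all-J}, and pairing with the
vacuum, we obtain Corollary 4.6 of \cite{michoel} with our constant.

\begin{corollary}[Moments]
  For all $J$ and $v_1,\dots,v_k\in\ell^1_3(\Lat)$,
  \begin{equation*}
    \Bigl|\omega\Bigl(\prod_{j=1}^kF_J(v_j)\Bigr)
    -\tilde\omega\Bigl(\prod_{j=1}^kF(\tilde v_j)\Bigr)\Bigr|
    \leq\Bigl[\frac{8^k\,k!}{2J}\binom k2\Bigr]^{1/2}\prod_{j=1}^k|v_j|_1.
  \end{equation*}
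\end{corollary}

\subsection{Distributions of polynomials}

We use the following standard fact \cite[Theorem VIII.20(b)]{reed}: if selfadjoint
operators $B_J$ converge to a selfadjoint operator $B$ in the strong resolvent sense, then
$g(B_J)\to g(B)$ strongly for every bounded continuous function $g$ on $\R$.

\begin{corollary}[Polynomials]\label{cor:polynomials}
  Let $p$ be a selfadjoint polynomial in $k$ non-commuting variables, and suppose that
  $P=p[F(\tilde v_1),\dots,F(\tilde v_k)]$ is essentially selfadjoint on $\D$. Then for
  every bounded continuous $g$, and in particular for $g(t)=e^{it}$,
  \begin{equation*}
    \lim_{J\to\infty}\omega\Bigl(g\bigl(p[F_J(v_1),\dots,F_J(v_k)]\bigr)\Bigr)
    =\tilde\omega\bigl(g(\bar P)\bigr).
  \end{equation*}
\end{corollary}

\begin{proof}
  The operators $p[F_J(v_1),\dots,F_J(v_k)]$ are bounded and selfadjoint. They converge to
  $P$ on $\D$ by Theorem \ref{thm:main}, applied to each monomial. The argument
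  \eqref{eq:resolvent} gives strong resolvent convergence to $\bar P$, and the fact just
  quoted applies.
\end{proof}

This corresponds to Corollaries 4.7 and 4.8 of \cite{michoel}. The hypothesis on $P$ is
not stated there, but it is what gives the right-hand side a meaning.

The corollary also covers $N$ independent spins $\frac12$ in the same coherent state. The
symmetric subspace of $(\C^2)^{\otimes N}$ carries spin $N/2$ and contains the product
vector. In terms of the Pauli matrices $\sigma_i$ of the $i$th spin, the operator
$N^{-1/2}\sum_{i=1}^N(v\cdot\sigma_i-v\cdot u)$ acts on this subspace as $F_{N/2}(v)$.
This is the observation made in \cite[Section 5.2]{michoel} to obtain a non-tracial
analogue of a theorem of Kuperberg \cite{kuperberg}.

\appendix

\section{Proof of Proposition \ref{pro:resolvents}}
\label{sec:appendix}

We use Nelson's theorem \cite[Theorem X.39]{reed}: a symmetric operator with a dense set
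of analytic vectors is essentially selfadjoint.

\begin{proof}[Proof of \textup{(i)}]
  Let $H=F(\tilde v_1)$ if $k=1$, and
  $H=\frac12[F(\tilde v_1)F(\tilde v_2)+F(\tilde v_2)F(\tilde v_1)]$ if $k=2$. By
  \eqref{eq:expansion} and the bound on the letters, there is a constant $K$ such that
  \begin{equation*}
    \|H^l\psi\|\leq K^l\Bigl[\frac{(n+2l)!}{n!}\Bigr]^{1/2}\|\psi\|
    \leq2^{n/2}(4K)^l\,l!\,\|\psi\|\qquad(\psi\in\D_n,\ l\geq0).
  \end{equation*}
  So $\D$ consists of analytic vectors, and $H$ is essentially selfadjoint. For $k=1$,
  Theorem \ref{thm:main} now gives the claim for all non-real $z$.

  For $k=2$, put $M=|v_1|_1|v_2|_1$. The boson commutation relations give $A=H+i\gamma$,
  where $\gamma=\im\sum_x\tilde v^-_{1,x}\tilde v^+_{2,x}$ satisfies $|\gamma|\leq M$. The
  spin commutation relations give
  \begin{equation*}
    \frac1{2i}(A_J-A_J^*)=\frac1J\sum_x(v_{1,x}\times v_{2,x})\cdot S_x,
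  \end{equation*}
  which has norm at most $M$. Hence, for $|\im z|>M$, the resolvents of $A_J$ and $\bar A$
  exist and are bounded by $(|\im z|-M)^{-1}$. The argument \eqref{eq:resolvent} applies
  without change.
\end{proof}

The boson product in (ii) is known not to be essentially selfadjoint; a multiple of it
appears in the table of \cite{fischer}. For Fock space truncations of other cubic
operators, a related failure of convergence is established in \cite{ashhab}. Here we have
to show that the spin approximation selects none of the selfadjoint extensions.

\begin{proof}[Proof of \textup{(ii)}]
  Write $X_J=F_J(f^1)$ and $Y_J=F_J(f^2)$. These are $\sqrt{2/J}$ times $\tilde S^1$ and
  $\tilde S^2$. Identify $\Fock$ with $L^2(\R,dt)$ so that $a=t/2+d/dt$. Then $\D$ consists
  of the polynomials times $e^{-t^2/4}$, the limiting fields are $X=t$ and $Y=-2i\,d/dt$,
  and
  \begin{equation*}
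    Ah=XYXh=-2i\,t\,(th)'.
  \end{equation*}

  Let $E_J$ and $E$ be the spectral projections of $X_J$ and $X$ for $(0,\infty)$. For
  integer $J$ the eigenvalues of $\tilde S^1$ are integers, and $\tilde S^2$ changes them
  by $\pm1$. Thus $Y_JX_J$ maps the range of $E_J$ into the sum of this range and the
  kernel of $X_J$. It follows that the selfadjoint operator $A_J=X_JY_JX_J$ leaves the
  range of $E_J$ invariant, and so commutes with $E_J$.

  We claim that $E_J\to E$ strongly. Let $g=\arctan$ and $g_+=\max(g,0)$. By the case
  $k=1$ of (i), $g(X_J)\to g(X)$ and $g_+(X_J)\to g_+(X)$ strongly. Since
  $E_J\,g(X_J)=g_+(X_J)$, we get $E_J\,g(X)\to g_+(X)=E\,g(X)$ strongly. The range of
  $g(X)$ is dense, which proves the claim.

  Now suppose that $A_J\to B$ in the strong resolvent sense along a sequence of integers,
  with $B$ selfadjoint. Then $(B-i)^{-1}$ commutes with $E$, so $L^2(0,\infty)$ reduces
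  $B$. For $\psi\in\D$, Theorem \ref{thm:main} gives
  \begin{equation*}
    \psi=(A_J-i)^{-1}(A_J-i)\psi\longrightarrow(B-i)^{-1}(A-i)\psi,
  \end{equation*}
  so $B$ extends $A$. As $\D$ is dense in the Schwartz space and $B$ is closed, $B$ acts
  by the same differential expression on all Schwartz functions. The part of $B$ in
  $L^2(0,\infty)$ is therefore a selfadjoint extension of the operator
  $A_+h=-2i\,t\,(th)'$ with domain $C_c^\infty(0,\infty)$.

  On the other hand, the equations $A_+^*h=\mp2ih$ read $t(th)'=\pm h$. Their
  distributional solutions are the multiples of $t^{-1}e^{\mp1/t}$, and exactly one of
  these two functions lies in $L^2(0,\infty)$. Thus $A_+$ has unequal deficiency indices
  and admits no selfadjoint extension, a contradiction.
\end{proof}

\end{document}
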